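\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\qfor{\quad\text{for }}
\newcommand\C{\mathbb{C}}
\newcommand\Ch{\widehat{\mathbb{C}}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Unbounded Fatou components with no curve to infinity]{Unbounded Fatou components in the Speiser class that contain no curve to infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

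\begin{abstract}
Since the work of Kisaka, and of Baker and Dom\'inguez, in the 1990s, unbounded periodic Fatou components of entire functions have been studied under the hypothesis that infinity is accessible from them. We show that this hypothesis can fail, even for a function of finite order with three singular values. Our examples have the form $\alpha\erf(iz^2+c)+\beta$. The Fatou set is an attracting basin, all of its components are unbounded, and no curve in it tends to infinity. As a result, the Julia set is a connected subset of the plane.

In the opposite direction, we prove that infinity is accessible from every invariant Fatou component of a transcendental Newton map. This answers a question of Bara\'nski, Fagella, Jarque and Karpi\'nska.
\end{abstract}
\maketitle

\section{Introduction}
We write $F(f)$ and $J(f)$ for the Fatou and Julia sets of a transcendental entire or meromorphic function $f$; see \cite{Ber93} for background. When $f$ is entire, several dynamically defined sets become connected once the point at infinity is added. Kisaka \cite{Kis98} proved this for $J(f)$, provided that no Fatou component is multiply connected. Sixsmith \cite{Six20} proved it for the set $BO(f)$ of points with bounded orbit, provided that this set contains an unbounded Fatou component. He also proved it for the set $BU(f)$ of points whose orbit is unbounded but does not tend to infinity, provided that $J(f)$ contains a logarithmic asymptotic value.

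Connectedness in the plane is more delicate, because it depends on the way in which Fatou components approach infinity. We say that infinity is \emph{accessible} from a domain $U$ if some curve in $U$ tends to infinity. This is always so for a Baker domain. Now let $U$ be an unbounded invariant Fatou component of an entire function, of any other type. Baker and Weinreich \cite{BW91} showed that infinity lies in the impression of every prime end of $U$. Baker and Dom\'inguez \cite{BD99}, extending a result of Kisaka \cite{Kis98}, showed that \emph{if} infinity is accessible from $U$, then the Riemann map of $U$ has radial limit infinity on a dense subset of the circle. In that case $J(f)$ is disconnected.

Accessibility of infinity has remained a standard hypothesis in this subject; see \cite{Bar08,BFJK17,JF23}. It has been an open problem whether it is automatic, and so whether an unbounded attracting basin must disconnect the Julia set. Our main result is that both statements are false, in one of the best behaved classes of entire functions.

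\begin{theorem}
\label{theo:example}
There is a transcendental entire function $f$, of finite order and with three singular values, that has the following properties.
\begin{enumerate}[(a)]
\item $F(f)$ is the basin of an attracting fixed point, and each of its components is unbounded.
\item Infinity is not accessible from any component of $F(f)$.
\item $J(f)$ is a connected subset of $\C$.
\end{enumerate}
\end{theorem}

\begin{remark}\normalfont
Since $f$ has finite order and finitely many singular values, every point whose orbit tends to infinity is joined to infinity by a curve of such points \cite[Theorem 1.2]{RRRS11}. So curves to infinity are dense in $J(f)$, but there are none in $F(f)$. Both of the results of Sixsmith quoted above apply to our function.
\end{remark}

The main example in \cite{Six20} is an affine image of the error function. We compose the error function with a quadratic polynomial, and consider
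\[
f_\lambda(z) := \frac{2a}{\sqrt{\pi}}\int_0^{z^2} e^{w^2+bw}\,dw, \qfor \lambda=(a,b)\in\C^2,\ a\neq0.
\]
This is an even function of order four, of the form $\alpha\erf(iz^2+c)+\beta$. Its only critical point is the fixed point $0$, and its finite asymptotic values are
\begin{equation}
\label{eq:v}
v_\pm(\lambda) := \pm\frac{2ia}{\sqrt{\pi}}\int_0^\infty e^{-s^2\pm ibs}\,ds.
\end{equation}
Let $U_\lambda$ be the immediate basin of $0$. We omit $\lambda$ from the notation when it is fixed. If $v_\pm\notin U$, then there is a conformal map $\psi:\D\to U$ with $f(\psi(\zeta))=\psi(\zeta^2)$. We set $\T:=\mathbb{R}/\mathbb{Z}$ and
\begin{equation}
\label{eq:R}
R(\theta,t) := \psi(e^{-t+2\pi i\theta}), \qfor \theta\in\T \text{ and } t>0.
\end{equation}
The \emph{internal ray} $R_\theta:=\{R(\theta,t):t>0\}$ is traversed starting from $0$. When we say that it lands, or tends to infinity, we refer to the limit as $t\to0$.

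\begin{definition}
A triple $(\lambda,\theta_+,\theta_-)$ is \emph{admissible} if $\theta_+\neq\theta_-$, $v_\pm\notin U$, and $v_\pm\in\overline{R_{\theta_\pm}}$.
\end{definition}

We work near the parameter $\lambda_0:=(a_0,0)$, where $a_0>0$ is defined by
\[
\frac{2}{\sqrt\pi}\int_0^{a_0^2}e^{w^2}\,dw=1.
\]
Theorem~\ref{theo:example} rests on two results. The first reduces the problem to the behaviour of two rays.

\begin{theorem}
\label{theo:criterion}
Suppose that $(\lambda,\theta_+,\theta_-)$ is admissible, with $\lambda$ sufficiently close to $\lambda_0$. Suppose also that the angles $2^j\theta_\pm$, for $j\geq0$, are pairwise distinct, and that $R_{\theta_+}$ and $R_{\theta_-}$ are unbounded. Then no curve in the basin of $0$ tends to infinity.
\end{theorem}

The second shows that this behaviour occurs.

\begin{theorem}
\label{theo:parameters}
Every neighbourhood of $\lambda_0$ contains uncountably many parameters $\lambda$ such that $f_\lambda$ has no indifferent cycle, and the hypotheses of Theorem~\ref{theo:criterion} hold for some $\theta_+$ and $\theta_-$.
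\end{theorem}

\begin{remark}\normalfont
The idea is as follows. When a ray lands at $v_-$, its preimages can tend to infinity, and some nearby rays then travel a long way out and come back. We move $v_+$ to the end of such a ray, while $v_-$ stays at the end of its own. We then exchange the roles of $v_+$ and $v_-$, and repeat.

It is known from work of Devaney and Jarque \cite{DJ02} and of Rempe \cite{Rem07} on exponential maps that an asymptotic value can force dynamic rays to oscillate. Internal rays in a family with one free asymptotic value were studied by Deniz \cite{Den14}. Here each of two asymptotic values destroys the access to the other.
\end{remark}

The same problem arises for the Newton map $N(z)=z-g(z)/g'(z)$ of an entire function $g$. Mayer and Schleicher \cite{MS06} proved that the immediate basin of each zero of $g$ is unbounded. Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Corollary C]{BFJK17} proved that infinity is accessible from an invariant Fatou component of $N$ if the degree of $N$ there is finite, or if the associated inner function satisfies a regularity condition. They asked whether infinity is always accessible. Here the answer is positive, because of the following result.

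\begin{theorem}
\label{theo:fixed}
Suppose that $U$ is the immediate basin of an attracting fixed point of a transcendental meromorphic function $f$. Then $U$ contains a curve that tends either to infinity or to a fixed point of $f$ in $\partial U$.
\end{theorem}

\begin{corollary}
\label{cor:newton}
Infinity is accessible from every invariant Fatou component of a transcendental Newton map.
\end{corollary}

\subsection*{Structure of the paper}
Section~\ref{S:prelim} contains the tools that we need. Theorem~\ref{theo:criterion} is proved in Section~\ref{S:rays}. In Section~\ref{S:parameters} we prove Theorem~\ref{theo:parameters} and deduce Theorem~\ref{theo:example}. Section~\ref{S:newton}, which is independent of the others, contains the proofs of Theorem~\ref{theo:fixed} and Corollary~\ref{cor:newton}.

\section{Preliminary results}
\label{S:prelim}
Closures are taken in $\C$ unless we say otherwise, and $B(0,r):=\{z\in\C:|z|<r\}$. An entire function is a covering map over the complement of its set of singular values. The singular values of $f_\lambda^n$ lie among the points $0$ and $f_\lambda^j(v_\pm)$, for $0\leq j<n$.

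The first lemma is a standard consequence of the classification of the coverings of a punctured disc.

\begin{lemma}
\label{lemm:cover}
Suppose that $f$ is entire, that $S\neq\C$ is a simply connected domain containing exactly one singular value $v$, and that $S'$ is a component of $f^{-1}(S)$. Then either $f:S'\to S$ is proper and $v$ has exactly one preimage in $S'$, or $f:S'\to S\setminus\{v\}$ is a universal covering.
\end{lemma}

Next is the expansion property of Eremenko and Lyubich \cite[Lemma 1]{EL92}.

\begin{lemma}
\label{lemm:EL}
If a transcendental entire function $f$ has a bounded set of singular values, then $|zf'(z)/f(z)|\geq2$ whenever $|f(z)|$ is sufficiently large.
\end{lemma}

We also use the $\lambda$-lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS83}.

\begin{lemma}
\label{lemm:MSS}
Suppose that $\Delta$ is a disc, $\lambda\in\Delta$ and $Y\subset\Ch$. Suppose that the maps $h_\mu:Y\to\Ch$, for $\mu\in\Delta$, are injective, that $h_\lambda$ is the identity, and that $h_\mu(z)$ is holomorphic in $\mu$ for each $z\in Y$. Then the maps $h_\mu$ extend, with the same properties, to the closure of $Y$ in $\Ch$, and the extension is jointly continuous in $\mu$ and $z$.
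\end{lemma}

Finally, we need rays for parameters $\mu$ at which an asymptotic value may lie in $U_\mu$. By B\"ottcher's theorem, $\psi_\mu$ is always defined near $0$ and depends holomorphically on $\mu$. It is odd, since $f_\mu$ is even. So \eqref{eq:R} defines $R_\mu(\theta,t)$ for large $t$, and
\begin{equation}
\label{eq:feq}
f_\mu^k(R_\mu(\theta,t))=R_\mu(2^k\theta,2^kt), \qfor k\in\N.
\end{equation}
We say that $R_\mu(\theta,t_0)$ is \emph{defined} if $t\mapsto R_\mu(\theta,t)$ extends continuously to $[t_0,\infty)$ in such a way that \eqref{eq:feq} holds for large $k$. The extension is unique, because $0$ is the only critical value of $f_\mu^k$, and \eqref{eq:feq} then holds for all $k$.

\begin{lemma}
\label{lemm:rays}
\mbox{ }
\begin{enumerate}[(a)]
\item The set of $(\mu,\theta,t)$ for which $R_\mu(\theta,t)$ is defined is open. On this set $R_\mu(\theta,t)$ is continuous, non-zero, holomorphic in $\mu$, and injective in $(\theta,t)$.
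\item If $R_\mu(2\theta,t)$ is defined and differs from $v_\pm(\mu)$ for $t\geq2t_0$, then $R_\mu(\theta,t_0)$ is defined.
\item The set of $\mu$ with $v_\pm(\mu)\notin U_\mu$ is closed in the parameter space. For these $\mu$, the map $\psi_\mu$ extends to a conformal map from $\D$ onto $U_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), openness, continuity and holomorphic dependence follow from the implicit function theorem, and $R_\mu(\theta,t)\neq0$ by \eqref{eq:feq}. If $R_\mu(\theta,t)=R_\mu(\theta',t')$, then \eqref{eq:feq} gives $t=t'$ and $2^k\theta=2^k\theta'$ for some least $k\geq0$. If $k>0$, then $2^{k-1}\theta'=2^{k-1}\theta+1/2$. Since $\psi_\mu$ is odd and lifts are unique, the point $R_\mu(2^{k-1}\theta,2^{k-1}t)$ is then its own negative, which is impossible.

Part (b) is path lifting. In (c), the condition $v_+(\mu)\in U_\mu$ is open, since a compact path in the basin stays in the basin under perturbation; the same holds for $v_-$. If $v_\pm(\mu)\notin U_\mu$, then Lemma~\ref{lemm:cover} shows that $f_\mu$ is a proper self-map of the simply connected domain $U_\mu$, whose only zero is the double zero at $0$. It is therefore conjugate to $\zeta\mapsto\zeta^2$.
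\end{proof}

At $\lambda_0$ several rays are explicit. The function $f=f_{\lambda_0}$ has non-negative Taylor coefficients, so $xf'(x)>2f(x)$ for $x>0$. Hence $a_0$ is a repelling fixed point, and $[0,a_0)\subset U$. Also $f(iz)=-f(z)$, so that $v_\pm=\pm ia_0\mapsto-a_0\mapsto a_0$, and $f(e^{\pm i\pi/4}x)=\pm ia_0\erf(x^2)$. It follows that $v_\pm\notin U$, and that
\begin{equation}
\label{eq:base}
R_0=(0,a_0), \quad R_{\pm1/4}=\pm i\,(0,a_0), \quad R_{\pm1/8}=e^{\pm i\pi/4}(0,\infty), \qfor\lambda=\lambda_0.
\end{equation}

\section{Results on internal rays}
\label{S:rays}
We begin by cutting the plane into sectors, using curves that continue the dyadic rays to infinity. The ordering in the next proof is the head-start argument of \cite{RRRS11}.

\begin{lemma}
\label{lemm:hair}
There is an open neighbourhood $\Lambda$ of $\lambda_0$ with the following property. If $\lambda\in\Lambda$ and $v_\pm\notin U$, then $R_0$ lands at a point $\xi$. Moreover, there is a simple curve $E$ from $\xi$ to infinity that lies in the right half-plane, misses the basin of $0$, and is mapped homeomorphically onto itself by $f$.
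\end{lemma}
\begin{proof}
For $\lambda$ near $\lambda_0$, let $F_\lambda$ be the branch of $f_\lambda^{-1}$ on $\{\re w>a_0/2\}$ that sends $a_0$ to a point near $a_0$. Integration by parts gives
\[
f_\lambda(z)=\frac{a}{\sqrt\pi z^2}\,e^{z^4+bz^2}(1+o(1)), \quad\text{as } z\to\infty \text{ with } |\arg z|\leq\pi/16,
\]
uniformly in $\lambda$. Hence, as $\re w\to+\infty$ with $|\im w|\leq1$,
\[
F_\lambda(w)=(\log w)^{1/4}+o(1) \quad\text{and}\quad F_\lambda'(w)=\frac{1+o(1)}{4wF_\lambda(w)^3},
\]
again uniformly in $\lambda$. The map $F_{\lambda_0}$ preserves $[a_0,\infty)$, and $0<F_{\lambda_0}'<1/2$ there. We can therefore choose a small $\eps<1/10$, and then $\Lambda$, so that on the convex set $H:=\{w:\dist(w,[a_0,\infty))\leq\eps\}$ we have
\[
F_\lambda(H)\subset H, \quad |F_\lambda'|\leq1/2, \quad\text{and}\quad |\arg F_\lambda'|\leq\pi/4, \qfor\lambda\in\Lambda.
\]

Fix $\lambda\in\Lambda$, let $\xi$ be the fixed point of $F=F_\lambda$ in $H$, and put $E:=\bigcap_nF^n(H)$. Then $E\cup\{\infty\}$ is a continuum, $f:E\to E$ is a homeomorphism, and $E$ misses the basin of $0$. For distinct $z,w\in E$, let $d_n:=f^n(z)-f^n(w)$. Then
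\[
|\im d_n|\leq2\eps, \quad |d_{n+1}|\geq2|d_n|, \quad\text{and}\quad |\arg(d_{n+1}/d_n)|\leq\pi/4.
\]
So $|\re d_n|\to\infty$, and $\re d_n>1$ implies that $\re d_{n+1}>1$. Write $w\prec z$ if $\re d_n>1$ for some $n$, and let $\infty$ be the greatest element. This is a total order on $E\cup\{\infty\}$ whose open intervals are open sets, and so $E\cup\{\infty\}$ is an arc \cite[Chapter VI]{Nad92}. Its least element is fixed by $F$, and so equals $\xi$.

Choose $t_0$ so that $R_{\lambda_0}(0,t)$ is interior to $H$ for $t\leq2t_0$. After shrinking $\Lambda$, Lemma~\ref{lemm:rays} gives $R(0,t)\in H$ and $F(R(0,t))=R(0,t/2)$ for $t_0\leq t\leq2t_0$. By uniqueness of lifts the same holds for all $t\leq2t_0$. Hence $R_0$ lands at $\xi$.
\end{proof}

For the rest of this section, $(\lambda,\theta_+,\theta_-)$ is an admissible triple with $\lambda\in\Lambda$. Note that
\begin{equation}
\label{eq:post}
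f^j(v_\pm)\in\overline{R_{2^j\theta_\pm}}\cap J(f), \qfor j\geq0.
\end{equation}

Put $\Gamma_0:=R_0\cup E$. For each dyadic rational $\theta\neq0$, we define $\Gamma_\theta$ inductively as the maximal lift of $\Gamma_{2\theta}$ that begins with $R_\theta$. Whether or not this lift covers all of $\Gamma_{2\theta}$, it tends to infinity, because $\Gamma_{2\theta}$ contains no critical value. So $\Gamma_\theta$ is a simple open arc from $0$ to infinity, and $\Gamma_\theta\cap U=R_\theta$. These arcs are pairwise disjoint. Indeed, any two are lifts of initial parts of $\Gamma_0$ under a common iterate, and two such lifts that meet must agree all the way back to $0$.

A \emph{dyadic interval} is an open arc $I\subset\T$ whose endpoints $\alpha_1,\alpha_2$ are distinct dyadic rationals. The Jordan curve $\Gamma_{\alpha_1}\cup\Gamma_{\alpha_2}\cup\{0,\infty\}$ has the rays with angles in $I$ on one side, and the rays with angles outside $\overline I$ on the other. We denote the first side by $S(I)$. Since the arcs $\Gamma_\theta$ are disjoint,
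\begin{equation}
\label{eq:nested}
\overline{S(I')}\setminus\{0\}\subset S(I), \qfor \overline{I'}\subset I.
\end{equation}

\begin{lemma}
\label{lemm:sectors}
Suppose that $I$ is a dyadic interval.
\begin{enumerate}[(a)]
\item If $\theta\in I$, then $\overline{R_\theta}\setminus\{0\}\subset S(I)$. If $\theta\notin\overline I$, then $\overline{R_\theta}\cap\overline{S(I)}=\{0\}$. In particular, the closures of distinct rays meet only at $0$.
\item If $\theta_\pm\notin\overline I$, and $I'$ is a component of the preimage of $I$ under doubling, then $f:\overline{S(I')}\to\overline{S(I)}$ is a homeomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:nested}, applied to $I$ and to $\T\setminus\overline I$. In (b), the simply connected set $\overline{S(I)}\setminus\{0\}$ contains no singular value, by (a). So it carries a branch of $f^{-1}$ that takes the rays of $I$ to the rays of $I'$. This branch extends continuously to fix $0$ and $\infty$. It is injective and maps $\partial S(I)$ onto $\partial S(I')$, and so it maps $S(I)$ onto $S(I')$.
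\end{proof}

A curve that winds many times around an asymptotic value can have a lift that tends to infinity. The next lemma limits this effect. Fix $M>0$. If $L>M$ and $R_\phi$ meets $\partial B(0,L)$, then we let $u_\phi(L)$ be the last point of $R_\phi$ on $\partial B(0,M)$ before its first point on $\partial B(0,L)$.

\begin{lemma}
\label{lemm:exit}
Suppose that $n\in\N$, and that $B(0,M)$ contains $f^j(v_\pm)$ for $0\leq j<n$. Suppose that $I$ is a dyadic interval whose closure contains at most one of the $2n$ angles $2^j\theta_\pm$, $0\leq j<n$, and that this angle is not an endpoint. Let $G$ be a branch of $f^{-n}$ on $\bigcup_{\phi\in\overline I}R_\phi$. Then there are constants $K$ and $L_0$ such that
\[
|G(u_\phi(L))|\leq K, \qfor \phi\in I \text{ and } L\geq L_0,
\]
whenever $u_\phi(L)$ is defined.
\end{lemma}
\begin{proof}
Put $D:=B(0,M)$. By \eqref{eq:post} and Lemma~\ref{lemm:sectors}, the set $\overline{S(I)}$ contains at most one non-zero singular value of $f^n$, and this lies neither on $\partial S(I)$ nor in $U$. So $G$ continues along the two boundary arcs $\Gamma_{\alpha_1},\Gamma_{\alpha_2}$ of $S(I)$. Let $u_i$ be the last point of $\Gamma_{\alpha_i}$ on $\partial D$. Choose $L_0$ so that $B(0,L_0)$ contains the part of $\Gamma_{\alpha_i}$ from $0$ to $u_i$, for $i=1,2$.

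Let $L\geq L_0$, and let $\sigma_1,\sigma,\sigma_2$ be the closed arcs of $\Gamma_{\alpha_1},R_\phi,\Gamma_{\alpha_2}$ from $0$ to their first points on $\partial B(0,L)$. They divide $B(0,L)$ into three Jordan domains. Let $T_i$ be the one between $\sigma$ and $\sigma_i$, and let $T$ be the interior of $\overline{T_1}\cup\overline{T_2}$. The Jordan curves that bound $T$ and $S(I)$ agree in the disc $D$, and so they separate the points of $D$ in the same way. Hence $T\cap D=S(I)\cap D$. Since $\overline{T_1}\cap\overline{T_2}=\sigma\subset U$, one of these two sets, say $\overline{T_1}$, contains no non-zero singular value.

Thus $G$ continues to $\overline{T_1}\setminus\{0\}$. So $G(u_\phi(L))$ is obtained from $G(u_1)$ by lifting the arc of $\partial T_1\setminus\{0\}$ from $u_1$ to $u_\phi(L)$. This is a simple arc that meets $\overline D$ only at its endpoints. It is therefore homotopic in $\C\setminus D$ to one of the two arcs of $\partial D$ with the same endpoints. Hence $G(u_\phi(L))$ lies on a lift of one full turn of $\partial D$, in one direction or the other, that starts at $G(u_1)$. Allowing also for $u_2$, we obtain four compact curves, and these do not depend on $\phi$ or $L$.
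\end{proof}

When $n=1$, finitely many such intervals cover $\T$. If $R_\phi$ tends to infinity, then for large $L$ the point $u_\phi(L)$ is the last point of $R_\phi$ on $\partial B(0,M)$. This gives the following.

\begin{corollary}
\label{cor:exit}
For each $M>\max|v_\pm|$ there is $K>0$ with the following property. If a ray tends to infinity, then the two preimages in $U$ of its last point on $\partial B(0,M)$ have modulus at most $K$.
\end{corollary}

We use this to show that rays cannot tend to infinity along a whole forward orbit.

\begin{lemma}
\label{lemm:notall}
There is no $\phi\in\T$ such that $R_{2^n\phi}$ tends to infinity for every $n\geq0$.
\end{lemma}
\begin{proof}
Assume that $\phi$ is such an angle, and put $\gamma_n(t):=f^n(R(\phi,t))$. Choose $M>\max\{1,|\xi|,|v_\pm|\}$ so that the inequality in Lemma~\ref{lemm:EL} holds when $|f(z)|\geq M$. Let $t_n$ be the least $t$ with $|\gamma_n(t)|=M$. Since $\gamma_n(t)\to0$ as $n\to\infty$ for each $t$, we have $t_n\to0$. By Corollary~\ref{cor:exit}, $|\gamma_{n-1}(t_n)|\leq K$ for $n\geq1$.

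Let $t\leq t_n$. The arc $\gamma_n([t,t_n])$ lies in $\{|w|\geq M\}$. It misses $E$, which joins $B(0,M)$ to infinity within the right half-plane, and so the argument changes by at most $3\pi$ along it. Hence it is homotopic in $\{|w|\geq M\}$ to a path of length at most $\log|\gamma_n(t)|+3\pi$ in the metric $|dw|/|w|$. By Lemma~\ref{lemm:EL}, the lift of this path is at most half as long. So there is a constant $C>0$ such that
\[
\log|\gamma_{n-1}(t)|\leq C+\tfrac12\log|\gamma_n(t)|, \qfor n\geq1 \text{ and } t\leq t_n.
\]
There are infinitely many $n$ for which $t_n\leq t_j$ for all $j\leq n$. For these we apply the inequality $n$ times with $t=t_n$, and obtain $\log|\gamma_0(t_n)|\leq2C+\log M$. This is impossible, since $R_\phi$ tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:criterion}]
Take $\lambda\in\Lambda$. For $j\geq1$ the angles $2^j\theta_\pm$ differ from $\theta_+$ and $\theta_-$. So, by Lemma~\ref{lemm:sectors}(b) and induction, all the rays $R_{2^j\theta_\pm}$ are unbounded.

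We claim that if some lift of a ray $R_\phi$ under an iterate $f^n$ tends to infinity, then so does $R_\phi$. Suppose first that $\phi$ is none of the angles $2^j\theta_\pm$ with $0\leq j<n$. Choose a dyadic interval $I\ni\phi$ whose closure contains none of them. The lift then extends to a continuous branch of $f^{-n}$ on $\overline{S(I)}\setminus\{0\}$. A finite accumulation point of $R_\phi$ on $\partial U$ would give a finite accumulation point of the lift. So the claim holds in this case.

Suppose next that $\phi=2^j\theta_\pm$, with $0\leq j<n$. Choose $M$, and $I\ni\phi$, as in Lemma~\ref{lemm:exit}, and extend the lift to a branch $G$. The ray $R_\phi$ is unbounded, so $u_\phi(L)=R(\phi,t(L))$ is defined for all $L>M$. By \eqref{eq:post}, the ray returns to $B(0,M)$ for arbitrarily small $t$, and so $t(L)\to0$ as $L\to\infty$. But $G(u_\phi(L))$ stays bounded, so the lift does not tend to infinity. This proves the claim.

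The claim and Lemma~\ref{lemm:notall} show that no ray tends to infinity. By the claim again, no lift of a ray under an iterate does so either.

Finally, let $V$ be a component of the basin of $0$, and let $n\geq0$ be least with $f^n(V)\subset U$. The basin contains no asymptotic value, and no critical point other than $0$. So $f^n:V\to U$ is conformal, by Lemma~\ref{lemm:cover}. If a curve in $V$ tended to infinity, then by Lindel\"of's theorem the Riemann map $(f^n|_V)^{-1}\circ\psi$ would have radial limit infinity at some point. We have shown that this is not so.
\end{proof}

\section{Results on parameters}
\label{S:parameters}
We obtain our examples as limits of maps whose singular orbits are finite. Suppose that $f_\lambda^k(v_+(\lambda))$ is a repelling point of period $q$. Then $v_+(\lambda)$ is a simple solution of $f_\lambda^{k+q}(z)=f_\lambda^k(z)$. For $\mu$ near $\lambda$ it continues holomorphically to a solution $p_+(\mu)$ of the same equation for $f_\mu$. We define $p_-(\mu)$ in the same way.

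\begin{definition}
An admissible triple $(\lambda,\theta_+,\theta_-)$ with $\lambda\in\Lambda$ is a \emph{Misiurewicz triple} if the following conditions hold.
\begin{enumerate}[(i)]
\item The angles $\theta_\pm$ are rational, and $2^j\theta_\pm\notin\{\theta_+,\theta_-\}$ for $j\geq1$.
\item The rays $R_{\theta_\pm}$ land at $v_\pm$, and both $v_+$ and $v_-$ are eventually mapped to repelling cycles.
\item The rays that $f$ maps to $R_{\theta_+}$ or to $R_{\theta_-}$ tend to infinity.
\item The functions $\Phi_\pm:=v_\pm-p_\pm$ have linearly independent differentials at $\lambda$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lemm:start}
The triple $(\lambda_0,1/4,-1/4)$ is a Misiurewicz triple.
\end{lemma}
\begin{proof}
By \eqref{eq:base} and the discussion before it, only (iv) needs proof. Since $f_\mu$ is even, $p_-=-p_+$. So \eqref{eq:v} gives
\[
\Phi_++\Phi_-=-\frac{4a}{\sqrt\pi}\int_0^\infty e^{-s^2}\sin(bs)\,ds,
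\]
whose differential at $\lambda_0$ is $-(2a_0/\sqrt\pi)\,db$. For $b=0$ and $a$ real we have $\Phi_+=i(a-\xi(a))$, where $\xi(a)$ is the positive fixed point. This point is repelling and $f_{(a,0)}(x)$ increases with $a$, so $\xi'(a)<0$. Hence $\partial\Phi_+/\partial a\neq0$ at $\lambda_0$, and (iv) follows.
\end{proof}

The next lemma provides rays that make a long excursion and then land near $v_+$.

\begin{lemma}
\label{lemm:excursion}
Suppose that $(\lambda,\theta_+,\theta_-)$ is a Misiurewicz triple, and let $P$ be the union of the orbits of $0$, $v_+$ and $v_-$. Then there are rational angles $\eta_m\to\theta_+$ with the following properties.
\begin{enumerate}[(a)]
\item The ray $R_{\eta_m}$ lands at a point $y_m$, and $y_m\to v_+$. Each $y_m$ is eventually mapped to one of finitely many repelling cycles that are disjoint from $P$.
\item There are points $x_m\in R_{\eta_m}$ with $x_m\to\infty$.
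\item The closure of $\{2^j\eta_m : j,m\geq1\}$ does not contain $\theta_+$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $P$ is finite, and $P\cap U=\{0\}$. We measure lengths in the hyperbolic metric of $\Omega:=\C\setminus P$. Since $f:f^{-1}(\Omega)\to\Omega$ is a covering and $f^{-1}(\Omega)\subsetneq\Omega$, lifting decreases lengths, and all periodic points in $\Omega$ are repelling. If a sequence tends to a point of $P\cup\{\infty\}$, then any sequence at bounded distance from it has the same limit. By the Schwarz lemma,
\begin{equation}
\label{eq:schwarz}
\text{the path } R(\theta+sx,t),\ 0\leq s\leq1, \text{ has length at most } 2\pi|x|/t.
\end{equation}

\emph{Step 1: the angles.} Fix $\tau$ with $2\tau=\theta_-$. By (iii), $R_\tau$ tends to infinity, and hence so do all its iterated preimage rays. By (i), the angle $\tau$ is not of the form $2^j\theta_\pm$ with $j\geq0$. For $m,n\geq1$, define $\alpha_m$ and $\kappa_n$ by
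\[
\alpha_m\in[\theta_+,\theta_++2^{-m}), \quad \kappa_n\in[\tau,\tau+2^{-n}), \quad\text{and}\quad 2^m\alpha_m=2^n\kappa_n=\tau.
\]
The set $A:=\{2^j\alpha_m:1\leq j\leq m\}$ consists of iterated preimages of $\tau$. Only finitely many of its elements occur for each value of $m-j$, so it accumulates only on the finite orbit of $2\theta_+$. Hence $\theta_\pm\notin\overline A$. In the same way, $A':=\{2^j\kappa_n:j\geq0,\ n\geq1\}$ consists of iterated preimages and images of $\tau$, and accumulates only on the orbit of $\tau$. Hence $\theta_+\notin\overline{A'}$. Choose $\eps\in(0,1/2)$ with $\dist(\theta_+,A\cup A')\geq3\eps$.

\emph{Step 2: rays near $R_\tau$ come back.} Choose $M$ so that $B(0,M)$ contains $v_+$ and $\overline{R_{\theta_-}}$. The ray $R_{2\kappa_n}$ tends to infinity; let $R(2\kappa_n,2t_n)$ be its last point on $\partial B(0,M)$. Since $2\kappa_n\to\theta_-$, we have $t_n\to0$. By Corollary~\ref{cor:exit}, the points $z_n:=R(\kappa_n,t_n)$ form a bounded sequence.

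\emph{Step 3: pulling back towards $v_+$.} Choose a dyadic interval $I\ni\tau$ of length less than $\dist(\{\theta_+,\theta_-\},A)$. We apply Lemma~\ref{lemm:sectors}(b) $m$ times, along the orbit of $\alpha_m$. This gives a branch $F_m$ of $f^{-m}$ on $S(I)$ such that
\[
F_m(R(\phi,t))=R(\alpha_m+2^{-m}(\phi-\tau),\,2^{-m}t), \qfor\phi\in I \text{ and } t>0.
\]
By \eqref{eq:schwarz}, this point is within distance $4\pi/t$ of $R(\theta_+,2^{-m}t)$, and so it tends to $v_+$ as $m\to\infty$. For large $m$ the maps $F_m$ take values in a fixed sector, and so they form a normal family. Hence $F_m\to v_+$ locally uniformly on $S(I)$. By \eqref{eq:nested}, all but finitely many of the points $z_n$ lie in a compact subset of $S(I)$.

The ray $R_{\alpha_m}$ tends to infinity, so there is $s_m>0$ with $|R(\alpha_m,s_m)|>m$. Choose $n=n(m)\geq m$ so large that $2^{-n}\leq\eps$, and that the numbers
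\[
\phi_m:=\alpha_m+2^{-m}(\kappa_n-\tau) \quad\text{and}\quad r_m:=2^{-m}t_n
\]
satisfy $r_m<\min\{1,s_m\}$ and $|R(\phi_m,s_m)|>m$. Then
\begin{equation}
\label{eq:outback}
R(\phi_m,s_m)\to\infty \quad\text{and}\quad R(\phi_m,r_m)=F_m(z_{n(m)})\to v_+.
\end{equation}
Moreover, $2^j\phi_m$ is within $\eps$ of $A\cup A'$ for every $j\geq1$.

\emph{Step 4: landing.} Suppose that $\beta$ has period $q$ under doubling. The hyperbolic distance in $U$ from $R(\beta,t)$ to its image under $f^q$ is bounded. So every accumulation point of $R_\beta$ on $\partial U$ is fixed by $f^q$. The accumulation set in $\Ch$ is connected, and so it is a single point. If this point were $\infty$, then all rays in the cycle would tend to infinity, contrary to Lemma~\ref{lemm:notall}. So $R_\beta$ lands at a periodic point. By Lemma~\ref{lemm:sectors}(a), with finitely many exceptions this point lies in $\Omega$. It is then repelling, and so the part of $R_\beta$ with $t\leq2$ has finite length. Fix a finite $\eps$-dense set $Z$ of such angles.

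Choose $k=k(m)$ with $1\leq2^kr_m<2$, and then a real number $x$ with $|x|\leq\eps$ and $\beta:=2^k\phi_m+x\in Z$. Put $\eta_m:=\phi_m+2^{-k}x$, so that $2^k\eta_m=\beta$ and $\eta_m\to\theta_+$. Consider the path that starts at $R(2^k\phi_m,2^kr_m)$, runs to $R_\beta$ as in \eqref{eq:schwarz}, and follows $R_\beta$ to its landing point. Its length is bounded independently of $m$. Its lift under $f^k$ from $R(\phi_m,r_m)$ ends by following $R_{\eta_m}$. Hence $R_{\eta_m}$ lands at a point $y_m$ at bounded distance from $R(\phi_m,r_m)$, and (a) follows from \eqref{eq:outback}.

Since $|\eta_m-\phi_m|\leq r_m\leq s_m$, part (b) holds with $x_m:=R(\eta_m,s_m)$, by \eqref{eq:schwarz} and \eqref{eq:outback}. For $1\leq j\leq k$, the angle $2^j\eta_m$ is within $2\eps$ of $A\cup A'$. For $j\geq k$ it lies in one of finitely many cycles, none of which contains $\theta_+$. This proves (c).
\end{proof}

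We now move $v_+$ to the landing point of one of these rays.

\begin{lemma}
\label{lemm:perturb}
Suppose that $(\lambda,\theta_+,\theta_-)$ is a Misiurewicz triple. Then it is the limit of Misiurewicz triples $(\mu_m,\eta_m,\theta_-)$ such that $\mu_m\neq\lambda$, $\eta_m\neq\theta_+$, and
\[
\sup_{t>0}|R_{\mu_m}(\eta_m,t)|\to\infty \quad\text{as } m\to\infty.
\]
The same holds with the roles of $+$ and $-$ exchanged.
\end{lemma}
\begin{proof}
The definition of a Misiurewicz triple and the proof of Lemma~\ref{lemm:excursion} are symmetric in the two signs, so we only prove the first statement. Let $\eta_m$, $x_m$, $y_m$ and $\tau$ be as in that lemma and its proof.

By (iv), the set $\{\Phi_-=0\}$ is a smooth complex curve near $\lambda$, and the restriction of $\Phi_+$ to it has a simple zero at $\lambda$. Let $\Delta\subset\Lambda$ be a small disc about $\lambda$ in this curve. For $\mu\in\Delta$ we have $v_-(\mu)\in J(f_\mu)$, and so no ray passes through $v_-(\mu)$. By Lemma~\ref{lemm:rays}(b), only $v_+(\mu)$ can obstruct the continuation of rays.

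Choose an open arc $I\ni\theta_+$ whose endpoints $\omega_1,\omega_2$ are iterated preimages of $\tau$. We take it so short that $\overline I$ contains neither $\theta_-$ nor any of the angles $2^j\theta_+$ and $2^j\eta_m$ with $j\geq1$.

\emph{Step 1: a barrier.} Let $\Theta_0$ be the union of the orbits of $\omega_1$ and $\omega_2$. This is a finite set that contains $\tau$ and $\theta_-$, but not $\theta_+$. We show that, after shrinking $\Delta$, the point $R_\mu(\theta,t)$ is defined for all $\mu\in\Delta$, $\theta\in\Theta_0$ and $t>0$.

The periodic rays with angles in $\Theta_0$ land on a repelling cycle. As at the end of the proof of Lemma~\ref{lemm:hair}, their tails are obtained from compact arcs by iterating a contracting inverse branch, and so they are defined for all $\mu$ near $\lambda$. Suppose next that the ray of angle $2\theta\in\Theta_0$ is defined throughout $\Delta$. By Lemmas~\ref{lemm:MSS} and \ref{lemm:rays}(a), its closure in $\Ch$ moves continuously. This closure misses $v_+$ at $\mu=\lambda$, by Lemma~\ref{lemm:sectors}(a), and so it misses $v_+(\mu)$ on a smaller disc. The ray of angle $\theta$ is then defined on that disc. Finitely many such steps deal with $\Theta_0$.

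We apply Lemma~\ref{lemm:MSS} to these rays, together with the constant points $0$ and $\infty$. It shows that the rays of angles $\tau$, $\omega_1$ and $\omega_2$ tend to infinity for every $\mu\in\Delta$. The last two, together with $0$ and $\infty$, form a Jordan curve $C_\mu$ that moves continuously. We shrink $\Delta$ so that $v_+(\mu)\notin C_\mu$ for $\mu\in\Delta$. Let $S_\mu$ be the side of $C_\mu$ that contains $v_+(\mu)$.

\emph{Step 2: a holomorphic motion.} Consider the forward invariant set
\[
\Theta:=\Theta_0\cup\{\theta\in\T : 2^j\theta\notin\overline I, \text{ for } j\geq1\},
\]
which contains $\theta_+$ and every $\eta_m$. Suppose that $R_\mu(\theta,t)$ is defined for all $\mu\in\Delta$, $\theta\in\Theta$ and $t\geq2t_0$; this holds when $t_0$ is large. Let $\theta\in\Theta\setminus\Theta_0$ and $t\geq2t_0$. Since $2\theta\notin\overline I$, the point $R_\mu(2\theta,t)$ never lies on $C_\mu$, by Lemma~\ref{lemm:rays}(a). It is separated from $v_+(\mu)$ by $C_\mu$ when $\mu=\lambda$, and hence for all $\mu\in\Delta$. So $R_\mu(\theta,t_0)$ is defined. By induction, $R_\mu(\theta,t)$ is defined for all $\mu\in\Delta$, $\theta\in\Theta$ and $t>0$.

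Put $h_\mu(R_\lambda(\theta,t)):=R_\mu(\theta,t)$ for $\theta\in\Theta$, and let $h_\mu$ fix $0$ and $\infty$. We extend $h_\mu$ by Lemma~\ref{lemm:MSS}. By continuity, $h_\mu$ takes landing points to landing points and satisfies $h_\mu\circ f_\lambda=f_\mu\circ h_\mu$ at finite points. In particular, $h_\mu(v_\pm(\lambda))=p_\pm(\mu)$.

\emph{Step 3: the new parameters.} Since $y_m\to v_+(\lambda)$, the functions $v_+(\mu)-h_\mu(y_m)$ converge to $\Phi_+$ locally uniformly on $\Delta$. By Hurwitz's theorem, for large $m$ they have simple zeros $\mu_m\to\lambda$. Since $y_m\neq v_+(\lambda)$, we have $\mu_m\neq\lambda$ and $\eta_m\neq\theta_+$. Also $h_{\mu_m}(x_m)\to\infty$, by joint continuity. It remains to show that $(\mu_m,\eta_m,\theta_-)$ is a Misiurewicz triple for large $m$.

The finitely many cycles in Lemma~\ref{lemm:excursion}(a) stay repelling near $\lambda$. So at $\mu_m$ both asymptotic values are eventually mapped to repelling cycles, and they are the landing points of the rays of angles $\eta_m$ and $\theta_-$. The orbits of these two angles are disjoint, since the orbit of $y_m$ under $f_\lambda$ misses $P$. The angle $\eta_m$ is not periodic, since it lies in $I$ and its iterates do not. This gives admissibility, (i) and (ii).

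At $\mu_m$, the differential of $\Phi_-$ is non-zero and vanishes along $\Delta$. The new function $\Phi_+$ restricts to $v_+(\mu)-h_\mu(y_m)$ on $\Delta$ near $\mu_m$, and this has a simple zero. This gives (iv).

For $\theta_-$, condition (iii) follows from Step 1, since $f_\mu$ is even. To treat $\eta_m$, let $\mu$ be either $\lambda$ or $\mu_m$. Then $S_\mu$ contains the rays with angles in $I$, and its only singular value is $v_+(\mu)$. Fix a component $I'$ of the preimage of $I$ under doubling, and let $S'_\mu$ be the component of $f_\mu^{-1}(S_\mu)$ that contains the rays with angles in $I'$. It contains no critical point. So, by Lemma~\ref{lemm:cover}, the restriction of $f_\mu$ to $S'_\mu$ is either conformal or a universal covering of $S_\mu\setminus\{v_+(\mu)\}$. The lift to $S'_\mu$ of the ray landing at $v_+(\mu)$ lands at a finite point in the first case, and tends to infinity in the second.

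By (iii), the second case holds at $\lambda$. Let $\ell\subset S_\lambda$ be a Jordan curve that surrounds $v_+(\lambda)$ and passes through $R_\lambda(\theta_+,2)$. Consider the lift of $\ell$ that starts at the preimage of this point on a ray with angle in $I'$. This lift is not closed. For large $m$ we have $\ell\subset S_{\mu_m}$, and the nearby lift under $f_{\mu_m}$ is not closed either. It also starts on a ray with angle in $I'$, because $\psi_{\mu_m}\to\psi_\lambda$ locally uniformly. So the second case holds at $\mu_m$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:parameters}]
We may take $\Lambda$ to be as small as we like. Let $X$ be the closure in $\Lambda\times\T^2$ of the set of Misiurewicz triples. It is locally compact, and it is non-empty by Lemma~\ref{lemm:start}. By Lemma~\ref{lemm:rays}, we have $v_\pm\notin U$ throughout $X$, and $R_\lambda(\theta_\pm,t)$ is continuous on $X$ for each $t$. So each of the following conditions defines an open subset of $X$. Here $k\in\N$, and either sign may be chosen.
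\begin{enumerate}[(1)]
\item $|R(\theta_\pm,t)-v_\pm|<1/k$, for some $t$.
\item $f_\lambda$ has no indifferent periodic point of period at most $k$ in $\overline{B(0,k)}$.
\item $|R(\theta_\pm,t)|>k$, for some $t$.
\item The angles $2^j\theta_+$ and $2^j\theta_-$, for $0\leq j\leq k$, are pairwise distinct.
\item $\lambda\neq\lambda^*$, where $\lambda^*$ is a given parameter.
\end{enumerate}
Conditions (1) and (2) hold at every Misiurewicz triple; for (2), recall that periodic points outside $P$ are repelling. Conditions (3) and (5) are dense by Lemma~\ref{lemm:perturb}. The same lemma breaks any given coincidence in (4), by changing one of the two angles, and so (4) is dense too.

By Baire's theorem, some triple satisfies (1)--(4) for all $k$ and both signs, and has $\lambda$ outside any given countable set. Such a triple has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:example}]
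Let $f=f_\lambda$, where $\lambda\in\Lambda$ is given by Theorem~\ref{theo:parameters}. Since $f$ has finitely many singular values, it has no wandering domains and no Baker domains \cite{EL92}. It has no indifferent cycles. Every attracting cycle attracts a singular value, and $v_\pm\in J(f)$. So $F(f)$ is the basin of $0$. The component $U$ contains an unbounded ray, and every Fatou component is mapped onto $U$ by an iterate. This proves (a), and (b) follows from Theorem~\ref{theo:criterion}.

Suppose that $J(f)$ is the union of two disjoint non-empty closed sets. Take a smooth function on $\C$ that equals $0$ on one and $1$ on the other, and a regular level set with value in $(0,1)$. This is a closed one-dimensional submanifold of $\C$ contained in $F(f)$. A transversal path between the two sets crosses it an odd number of times, so one of its components separates two points of $J(f)$. This component is not a Jordan curve, since the Fatou components are simply connected. It is not a properly embedded line, by (b). This contradiction proves (c).
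\end{proof}

\begin{remark}\normalfont
Our construction needs two asymptotic values that can be moved independently. We do not know whether there is such an example with finitely many singular values and only one asymptotic value. We have not treated parabolic basins or Siegel discs.
\end{remark}

\section{Results on Newton maps}
\label{S:newton}
We prove Theorem~\ref{theo:fixed} by pulling back a curve repeatedly. Singular values may prevent any control of the distortion along a given curve. So we consider a family of curves and use the length--area method, as in the Gross star theorem and in Przytycki's work on coding trees \cite{Prz86}.

\begin{proof}[Proof of Theorem~\ref{theo:fixed}]
Assume that no curve in $U$ tends to infinity. Then a compact path in $U$ that avoids the critical values can be lifted from any preimage in $U$ of its initial point.

Let $\zeta\in U$ be the attracting fixed point. There is a conformal map $\varphi$ near $0$, with $\varphi(0)=\zeta$, such that either $f(\varphi(w))=\varphi(\rho w)$ with $0<|\rho|<1$, or $f(\varphi(w))=\varphi(w^d)$ with $d\geq2$. In these two cases put
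\[
\chi(u):=\varphi\bigl(\exp(-C-u\log\rho)\bigr) \quad\text{and}\quad \chi(u):=\varphi\bigl(\exp(-Cd^{-u})\bigr),
\]
respectively. For small $\eps>0$ and large $C$, the map $\chi$ is holomorphic near the rectangle $Q:=\{t+is:0\leq t\leq1,\ |s|\leq\eps\}$, and $f(\chi(1+is))=\chi(is)$. There is $N_1$ such that $\chi$ takes each value at most $N_1$ times on $Q$. The set $K:=\chi(Q)$ is a compact subset of $U\setminus\{\zeta\}$, so there is $N_2$ such that no orbit visits $K$ more than $N_2$ times.

For all but countably many $s$, the path $t\mapsto\chi(t+is)$ avoids the critical values of all iterates of $f$. For these $s$, repeated lifting extends it to a curve $\gamma_s:[0,\infty)\to U$ with
\begin{equation}
\label{eq:gamma}
f(\gamma_s(t+1))=\gamma_s(t), \qfor t\geq0.
\end{equation}
Let $\ell_n(s)$ be the length of $\gamma_s|_{[n,n+1]}$ in the metric $|dz|/(1+|z|^2)$. By the Cauchy--Schwarz inequality,
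\[
\ell_n(s)^2\leq A_n(s):=\int_0^1\sum_{f^n(z)=\chi(t+is)}\frac{|\chi'(t+is)|^2}{|(f^n)'(z)|^2(1+|z|^2)^2}\,dt.
\]
A change of variables gives
\[
\sum_{n\geq0}\int_{-\eps}^{\eps}A_n(s)\,ds\leq N_1\sum_{n\geq0}\iint_{f^{-n}(K)}\frac{dx\,dy}{(1+|z|^2)^2}\leq\pi N_1N_2.
\]
So we can fix $s$ such that $\ell_n(s)\to0$ as $n\to\infty$.

It now follows from \eqref{eq:gamma} that every finite accumulation point of $\gamma_s(t)$, as $t\to\infty$, is fixed by $f$. The accumulation set in $\Ch$ is connected and countable, and so it is a single point. By assumption this point is not $\infty$. It is not $\zeta$, because $f^n(\gamma_s(n))\in K$ for all $n$, while $f^n\to\zeta$ uniformly near $\zeta$. It is therefore a fixed point in $\partial U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
Let $U$ be an invariant Fatou component of a transcendental Newton map $N$. Every finite fixed point of $N$ is attracting, and $N$ has no Herman rings \cite{BFJK14}. So $U$ is a Baker domain or the immediate basin of an attracting fixed point. In the first case, the forward images of a path in $U$ from a point to its image form a curve that tends to infinity. In the second case $\partial U$ contains no fixed point, and the result follows from Theorem~\ref{theo:fixed}.
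\end{proof}

\end{document}
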